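\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the rigidity of uniaxial nematic equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamy proved that a uniaxial Landau--de Gennes equilibrium in a ball with radial anchoring is spherically symmetric, and that a uniaxial equilibrium depending on at most two variables has constant director. We give short proofs of both theorems. A stereographic coordinate $w$ of the director and the scalar order parameter $s$ satisfy the identity $(\nabla w\cdot\nabla)^2(s^{-2})=0$. In the ball, this one scalar identity replaces the fourth order matrix expansions of the original proof. Our argument also removes the assumption that the bulk energy is analytic.
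\end{abstract}

\section{Introduction}

In the Landau--de Gennes theory, the orientational order of a nematic liquid crystal is a field $Q$ of symmetric traceless matrices. The field is uniaxial when two of its eigenvalues coincide, and it is then described by a scalar $s$ and a director $n$. These three unknowns have to satisfy five equilibrium equations, so uniaxial equilibria should be rare.

Two theorems of Lamy \cite{lamy15} confirm this. A uniaxial equilibrium which is invariant in one direction has constant director. In a ball with radial anchoring, a uniaxial equilibrium is a radial hedgehog. Before that, Henao and Majumdar \cite{hm12} had studied the ball for minimizers in the low temperature limit. Later, Majumdar and Wang \cite{mw18} wrote the equations in the polar angles of $n$ and treated several special classes of directors. We know of no proof of the theorem in the ball other than the original one.

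The ball is by far the harder case. The proof in \cite{lamy15} first shows that the normal derivative of $Q$ on the boundary is spherically symmetric, and then concludes by analytic continuation. The first part takes several pages: the director and a matrix equation are expanded to fourth order at the boundary, and the Taylor coefficients are eliminated between five scalar, vector and matrix relations.

We keep Lamy's reduction to the normal derivative, and his observation that $\partial_r n$ and $\partial_r^2 n$ vanish on the boundary. We replace the elimination by \emph{one exact scalar identity}. If $w$ is a stereographic coordinate of $n$, then
\[
(\nabla w\cdot\nabla)^2\,(s^{-2})=0 .
\]
Only the \emph{leading term} of the deviation of $n$ from $x/|x|$ has to be inserted in it, and the resulting computation takes two lines. The identity itself follows from a remark on $3\times3$ matrices. It is a Euclidean form of a curvature condition of Baird and Wood \cite{bw92,bw03} (see Remark~\ref{remBW}), which does not seem to have been applied to this problem before. We also replace the analytic continuation by an integration by parts, so that the theorem holds for \emph{smooth} bulk energies. No result of these papers is assumed, and the only analytic input for the ball is the standard theory of the Laplace operator.

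Section~\ref{smod} fixes the model. In Section~\ref{suniax} we derive the equations for $s$ and $w$ and prove the identity. Section~\ref{s2D} treats one- and two-dimensional configurations (Theorem~\ref{thm2D}), and Section~\ref{srad} treats the ball (Theorem~\ref{thmrad}).

\section{The model}\label{smod}

\subsection{Order parameter}\label{sorder}

Let $\mathcal S$ be the space of symmetric traceless real $3\times3$ matrices, with scalar product $A:B=\tr(AB)$. A map $Q\colon\Omega\subset\R^3\to\mathcal S$ is \emph{uniaxial} if each of its values has the form
\begin{equation}\label{ansatz}
Q=s\Big(n\otimes n-\frac13 I\Big),\qquad s\in\R,\quad n\in\mathbb S^2 .
\end{equation}
The value $s=0$ is allowed.

If $Q$ is smooth and uniaxial and $Q(x_0)\neq0$, then $s$ and $n$ can be taken smooth near $x_0$. Indeed $s=3\tr(Q^3)/|Q|^2$ is smooth, hence so is $P=Q/s+I/3=n\otimes n$, and we set $n=Pn_0/|Pn_0|$, where $n_0$ is a director of $Q(x_0)$. The same formulas apply at a boundary point if $Q$ is smooth up to the boundary.

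\subsection{Equilibrium equation}

Fix $L>0$ and a smooth function $\varphi\colon\R^2\to\R$. The free energy
\[
\int_\Omega\Big(\frac L2|\nabla Q|^2+\varphi\big(\tr Q^2,\tr Q^3\big)\Big)\,dx
\]
has the Euler--Lagrange equation
\begin{equation}\label{EL}
\Delta Q=F(Q):=\frac1L\Big[2(\partial_1\varphi)\,Q+3(\partial_2\varphi)\Big(Q^2-\frac{|Q|^2}{3}I\Big)\Big].
\end{equation}
If $Q$ is a solution and $g\in SO(3)$, then $(g\cdot Q)(x)=g\,Q(g^{-1}x)\,g^{-1}$ is a solution too.

In the ball $B_R=\{|x|<R\}$ we consider $H^1$ solutions in the sense of distributions, which includes the requirement $F(Q)\in L^1_{loc}$. There, as in \cite{lamy15}, we assume that for some $M>0$
\begin{equation}\label{growth}
2|Q|^2\partial_1\varphi+3\tr(Q^3)\,\partial_2\varphi\ge0\qquad\text{whenever }|Q|\ge M .
\end{equation}
The left-hand side equals $L\,Q:F(Q)$.

\begin{rem}\label{remreg}
Under \eqref{growth}, an $H^1$ solution with smooth boundary values belongs to $C^\infty(\overline{B_R})$. We recall the standard argument (compare \cite[Lemma~B.3]{lamy14}). Increase $M$ so that $|Q|\le M$ on $\partial B_R$. Let $\Phi(A)=\chi(|A|)$, where $\chi\ge0$ is smooth, convex and Lipschitz, and vanishes exactly on $(-\infty,M]$. By convexity, $\Delta[\Phi(Q)]\ge D\Phi(Q):\Delta Q$ holds for the mollifications of $Q$. It then holds for $Q$, because $D\Phi$ is bounded and continuous and $\Delta Q\in L^1_{loc}$. By \eqref{growth}, the nonnegative function $\Phi(Q)\in H^1_0$ is subharmonic, so it vanishes. Thus $Q$ is bounded, and the $W^{2,p}$ and Schauder estimates for the Dirichlet problem \cite[Chapters 6 and 9]{gt} give smoothness up to the boundary.
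\end{rem}

\section{Uniaxial equilibria}\label{suniax}

A matrix of the form \eqref{ansatz} satisfies $3Q^2-|Q|^2I=sQ$. For uniaxial maps, \eqref{EL} therefore reads
\begin{equation}\label{lin}
\Delta Q=\mu(s)\,Q,\qquad \mu(s)=\frac1L\big(2\partial_1\varphi+s\,\partial_2\varphi\big),
\end{equation}
where the derivatives of $\varphi$ are taken at $(2s^2/3,\,2s^3/9)$.

By a \emph{stereographic coordinate} on $\mathbb S^2$ we mean a function
\[
\pi(n)=\frac{n_1+in_2}{1+n_3},
\]
where the $n_j$ are the components of $n$ in some positively oriented orthonormal basis. Any two such coordinates differ by a M\"obius transformation. The dot product is extended to $\C^3$ \emph{bilinearly}, without conjugation.

\begin{prop}\label{propeq}
Let $s$ and $n$ be smooth on an open set where $s\ne0$ and $w=\pi(n)$ is finite. If the map \eqref{ansatz} solves \eqref{EL}, then
\begin{gather}
\nabla w\cdot\nabla w=0,\label{eik}\\
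s\,\Delta w+2\nabla s\cdot\nabla w=0,\label{trans}\\
\Delta s=\big(3|\nabla n|^2+\mu(s)\big)s.\label{scal}
\end{gather}
Moreover, the complex vector field $X=\nabla w\cdot\nabla$ satisfies
\begin{equation}\label{key}
X^2(s^{-2})=0 .
\end{equation}
\end{prop}

\begin{proof}
For holomorphic $h$ we have $\nabla h(w)=h'\nabla w$ and $\Delta h(w)=h'\Delta w+h''\,\nabla w\cdot\nabla w$. Hence the validity of the pair \eqref{eik}--\eqref{trans} does not depend on the choice of $\pi$. To check the three equations at a point $x_0$, we may thus assume $n(x_0)=(0,0,1)$. Then $w(x_0)=0$ and $n_3=1+O(|x-x_0|^2)$, so that
\begin{align*}
Q_{11}-Q_{22}+2iQ_{12}&=s(n_1+in_2)^2=4sw^2+O(|x-x_0|^3),\\
Q_{13}+iQ_{23}&=sn_3(n_1+in_2)=2sw+O(|x-x_0|^3),\\
Q_{33}&=s\big(\tfrac23-n_1^2-n_2^2\big).
\end{align*}
By \eqref{lin}, each of these three functions solves $\Delta q=\mu(s)q$. At $x_0$ this gives \eqref{eik}, \eqref{trans} and \eqref{scal} respectively.

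To prove \eqref{key} we may assume $m:=\nabla w\neq0$ at the point considered, since otherwise $X$ vanishes there. Let $H$ be the Hessian of $w$. Taking the gradient and the Laplacian of \eqref{eik}, we get
\[
Hm=0,\qquad X(\Delta w)=-\tr(H^2).
\]
Since $H$ is symmetric, its range lies in the plane $m^\perp=\{v\in\C^3: v\cdot m=0\}$, and this plane contains $m$ by \eqref{eik}. In a basis adapted to $\C m\subset m^\perp\subset\C^3$, the matrix of $H$ is therefore triangular, with a diagonal of the form $(0,\lambda,0)$. Hence $\tr(H^2)=(\tr H)^2$, that is,
\[
X(\Delta w)=-(\Delta w)^2 .
\]
Now \eqref{trans} says that $X(s^{-2})=s^{-2}\Delta w$, and so
\[
X^2(s^{-2})=s^{-2}\big[(\Delta w)^2+X(\Delta w)\big]=0 .\qedhere
\]
\end{proof}

\begin{rem}\label{remBW}
Equations \eqref{eik}--\eqref{scal} are the system of \cite[Section~3]{lamy15} in a complex coordinate. The first two say that $w$ is a harmonic morphism for the metric $s^4dx^2$. Baird and Wood proved that the Ricci tensor of a three-manifold is conformal on the planes orthogonal to the fibres of such a map; see \cite{bw92} and \cite[Section~10.6]{bw03}. For the metric $s^4dx^2$ their condition is \eqref{key}. The direct proof above imitates the classical derivation of the amplitude law in geometrical optics, with \eqref{eik} and \eqref{trans} as the eikonal and transport equations.
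\end{rem}

\section{In dimensions one and two}\label{s2D}

We begin with configurations which are invariant in one direction. Here \eqref{eik} reduces to the Cauchy--Riemann equations, and \eqref{key} is not needed.

\begin{thm}[{\cite[Theorem~4.1]{lamy15}}]\label{thm2D}
Let $Q$ be a smooth uniaxial solution of \eqref{EL} in an open set $\Omega\subset\R^3$, with $\nu_0\cdot\nabla Q\equiv0$ for some $\nu_0\in\mathbb S^2$.
\begin{itemize}
\item[(i)] On each connected component of $\{Q\ne0\}$ we have $Q=s\,(n_0\otimes n_0-I/3)$ for a constant $n_0\in\mathbb S^2$.
\item[(ii)] If $Q$ is analytic and $\Omega$ is connected, a single $n_0$ serves in all of $\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
Choose coordinates in which $\partial_3Q=0$. Near a point of $\{Q\neq0\}$, the functions $s$, $n$ and $w=\pi(n)$ depend only on $(x_1,x_2)$. For (i) it suffices to show that $\nabla w=0$. Suppose instead that $\nabla w\ne0$ on some disc. Equation \eqref{eik} reads
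\[
(\partial_1w+i\partial_2w)(\partial_1w-i\partial_2w)=0 .
\]
The two factors have no common zero, so one of them vanishes on the whole disc. Thus $\Delta w=0$, and \eqref{trans} becomes $(\partial_1s\pm i\partial_2s)\,\partial_1w=0$. Hence $s$ is constant, and by \eqref{scal} so is $|\nabla n|$. The conformal map $n$ is then, up to scaling, a local isometry from the plane to the sphere. As in \cite{lamy15}, this is excluded by the invariance of Gauss curvature.

For (ii) we may assume $Q\not\equiv0$. By (i), the component of $Q$ orthogonal to some fixed matrix $n_0\otimes n_0-I/3$ vanishes on a nonempty open set. This component is analytic, so it vanishes in $\Omega$.
\end{proof}

\section{In a ball with radial anchoring}\label{srad}

We write $r=|x|$ and $e_r=x/r$, fix $s_0\neq0$, and impose
\begin{equation}\label{bc}
Q=s_0\Big(e_r\otimes e_r-\frac13I\Big)\qquad\text{on }\partial B_R .
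\end{equation}
A \emph{radial hedgehog} is a solution of the form
\begin{equation}\label{hedgehog}
Q=s(r)\Big(e_r\otimes e_r-\frac13I\Big),\qquad s''+\frac2r s'-\frac6{r^2}s=\mu(s)\,s,
\end{equation}
with $s(0)=0$ and $s(R)=s_0$. For analytic $\varphi$, the following statement is \cite[Theorem~5.1]{lamy15}.

\begin{thm}\label{thmrad}
Let $\varphi$ be smooth and satisfy \eqref{growth}. Then every uniaxial solution $Q\in H^1(B_R;\mathcal S)$ of \eqref{EL} and \eqref{bc} is a radial hedgehog.
\end{thm}

\begin{proof}
By Remark~\ref{remreg}, $Q$ is smooth up to the boundary. Replacing $Q$ by $Q(Rx)/s_0$ and $\varphi(\xi,\eta)$ by $R^2s_0^{-2}\varphi(s_0^2\xi,s_0^3\eta)$, we may assume $R=s_0=1$. Write $B=B_1$. Uniaxiality enters only through the next lemma, which we prove afterwards.

\begin{lem}\label{lemnormal}
There is a constant $a\in\R$ such that $\partial_rQ=aQ$ on $\partial B$.
\end{lem}

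Fix $g\in SO(3)$ and set $W=Q-g\cdot Q$. By \eqref{bc} and Lemma~\ref{lemnormal}, both $W$ and $\nabla W$ vanish on $\partial B$. Since $F$ is locally Lipschitz, $|\Delta W|\le K|W|$ for some constant $K$. We deduce $W=0$ by the classical Carleman argument with a linear weight. For $\tau>K$, the map $V=e^{\tau x_1}W$ satisfies
\[
2\tau\,\partial_1V=(\Delta V+\tau^2V)-e^{\tau x_1}\Delta W .
\]
Multiply by $\partial_1V$ and integrate over $B$. As $V$ and $\nabla V$ vanish on $\partial B$, the term in parentheses contributes $\frac12\int_B\partial_1\big(\tau^2|V|^2-|\nabla V|^2\big)=0$. With Poincar\'e's inequality $\|V\|_{L^2}\le2\|\partial_1V\|_{L^2}$ we obtain
\[
2\tau\|\partial_1V\|_{L^2}^2\le K\|V\|_{L^2}\|\partial_1V\|_{L^2}\le2K\|\partial_1V\|_{L^2}^2 ,
\]
so $V=0$.

Thus $g\cdot Q=Q$ for all $g\in SO(3)$. In particular $Q(0)=0$. For $x\ne0$, the matrix $Q(x)$ commutes with the rotations about $x$, so it is a multiple of $e_r\otimes e_r-I/3$, and the coefficient depends only on $r$. The differential equation in \eqref{hedgehog} follows from \eqref{lin}, because the entries of $e_r\otimes e_r-I/3$ are spherical harmonics of degree two.
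\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemnormal}]
Since $\partial B$ is connected, it is enough to prove the statement on a small cap $\Gamma$ around each of its points. We work in a thin sector $\{1-\delta<r\le1,\ e_r\in\Gamma\}$. By Section~\ref{sorder}, we may take $s\neq0$ and $n$ smooth there, with $s=1$ and $n=e_r$ on $\Gamma$. Choose $\pi$ so that $\pi(n)$ and $\pi(e_r)$ are finite in the sector, and put
\[
w=\pi(n),\qquad z=\pi(e_r),\qquad X=\nabla w\cdot\nabla,\qquad Y=\nabla z\cdot\nabla .
\]
Equations \eqref{eik}--\eqref{key} hold up to $\Gamma$ by continuity. Since $\partial_rz=0$, the field $Y$ is tangent to the spheres $r=\text{const}$. We also have
\[
\nabla z\cdot\nabla z=0,\qquad\Delta z=0,
\]
by \eqref{eik} and \eqref{trans} applied to the harmonic polynomial $x\otimes x-r^2I/3$ (with $\varphi=0$).

As a normal coordinate we use $t=1-1/r$. It vanishes on $\Gamma$ and satisfies $\Delta t=0$, $Yt=0$ and $\partial_rt=1+O(t)$. Here and below, $O(t^k)$ denotes $t^k$ times a function or vector field that is smooth up to $\Gamma$.

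\medskip
\textit{Step 1: boundary values.}
On $\Gamma$ we have $w=z$, hence $\nabla w=\nabla z+(\partial_rw)e_r$, and \eqref{eik} reduces to $(\partial_rw)^2=0$. So $\partial_rn=0$ and $Xs=Ys=0$ on $\Gamma$. Then \eqref{trans} gives $\Delta w=0$ there. Thus $w-z$ vanishes on $\Gamma$ together with its gradient and its Laplacian, and therefore
\begin{equation}\label{expw}
w=z+b\,t^3\qquad\text{with $b$ smooth.}
\end{equation}
Next write
\begin{equation}\label{exps}
s=1+a\,t+c\,t^2+O(t^3),
\end{equation}
where the real functions $a$ and $c$ depend only on $e_r$. On $\Gamma$ we have $\Delta s=2c$, because $\Delta(at)=t\Delta a$, and $|\nabla n|^2=2$, because $\partial_rn=0$. By \eqref{scal}, $2c=6+\mu(1)$, so $c$ \emph{is constant}. Finally $\partial_rQ=aQ$ on $\Gamma$, and it remains to show that $a$ is constant.

\medskip
\textit{Step 2: the leading term of $X-Y$.}
Set $p=Ya$. From \eqref{expw} and \eqref{exps},
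\[
X=Y+3b\,t^2\partial_r+O(t^3),\qquad \Delta w=6b\,t+O(t^2),\qquad Xs=p\,t+O(t^2).
\]
Hence \eqref{trans} gives $3b=-p+O(t)$, that is,
\begin{equation}\label{expX}
X=Y-p\,t^2\partial_r+O(t^3).
\end{equation}
In particular, $X$ maps $O(t^3)$ to $O(t^3)$.

\medskip
\textit{Step 3: the identity \eqref{key}.}
We apply \eqref{expX} twice to $s^{-2}=1-2at+(3a^2-2c)t^2+O(t^3)$. Since $Yt=Yc=0$, we find
\begin{align*}
-\tfrac12X(s^{-2})&=(t-4at^2)\,p+O(t^3),\\
-\tfrac12X^2(s^{-2})&=(t-4at^2)\,Yp-5p^2t^2+O(t^3).
\end{align*}
By \eqref{key}, this gives
\[
(1-4at)\,Yp=5p^2\,t+O(t^2).
\]
Taking $t=0$, we see that $Yp=0$ on $\Gamma$. But $Yp=Y^2a$ is homogeneous of degree $-4$ in $x$, because $z$ and $a$ are homogeneous of degree $0$. So $Yp$ vanishes in the whole sector. Dividing the same equation by $t$, we now get $p=0$ on $\Gamma$.

Thus $\nabla z\cdot\nabla a=0$ on $\Gamma$. The function $a$ is real, and the real and imaginary parts of $\nabla z$ span the tangent plane to $\Gamma$, since $z$ is a coordinate on it. Hence $a$ is constant.
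\end{proof}

\section{Conclusions and perspectives}

\subsection{Conclusions}

Both rigidity theorems follow from the three scalar equations \eqref{eik}--\eqref{scal}. In two dimensions, the first of them makes $w$ holomorphic or antiholomorphic. In three dimensions, the first two imply \eqref{key}, in which the bulk energy does not appear. In Lemma~\ref{lemnormal} the bulk energy only determines the constant $c$, whose value plays no role.

\subsection{Perspectives}

Lamy \cite{lamy15} conjectured that, whatever the domain and the boundary conditions, hedgehogs are the only uniaxial equilibria with nonconstant director. We do not prove this. However, \eqref{key} holds without any boundary condition, and the proof of Lemma~\ref{lemnormal} uses radial anchoring only on a small cap. Both may be useful for that local question.

\end{document}
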